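# Gluonic and Fermionic Poles and the Twist-3 Part of $g_2$ at Small $x$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twist-3 part of $g_2$ is related at small $x$ to the correlations that generate single spin asymmetries. We use the complete one-loop nonsinglet evolution, without expansion in $1/N_c$. For a generic regular input the gluonic and fermionic pole functions become equal, and $x\bar g_2$ becomes $-\pi^2/N_c^2$ times their second logarithmic derivative. The Burkhardt–Cottingham integral then diverges. Its convergence at even one higher scale requires the inverse moment of the fermionic pole function to be one tenth of the gluonic one.

## 1 Introduction

Single transverse spin asymmetries receive their phase at twist 3 from the points where a quark [1] or the gluon [2] of a quark-gluon correlation is soft. These are the fermionic and gluonic poles. An integral of the same correlation gives the twist-3 part $\bar g_2$ of the structure function $g_2$, so one may ask what each observable implies for the other.

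Teryaev [3] related the second moment of $\bar g_2$ to the gluonic pole by dropping the regular part of the correlation. He built a model of $\bar g_2$ on two sum rules, one of them the Burkhardt–Cottingham (BC) rule $\int_0^1 g_2\,dx=0$ [4], and suggested that fermionic poles dominate. He also argued that a $\delta(x)$ term violating the BC rule would make the fermionic poles infinite.

The evolution of the correlation is known [5,6] and is now used in global fits [7]. At large $N_c$ it closes on $\bar g_2$ and preserves the BC rule [8]. Braun, Korchemsky and Manashov [9] found singular $1/N_c^2$ corrections at small $x$, and a pole in the trace of the anomalous dimension matrix at the BC point. They left the meaning of both open. Ji, Lu, Osborne and Song [10] verified the BC rule at one loop, with the proviso that two integrations can be interchanged. Violations by Regge cuts [11] and by diffraction [12] have been proposed. Double logarithms of $x$ were resummed separately for $g_2$ [13] and for the gluonic pole [14].

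Here we solve the small-$x$ problem for the whole correlation, for any $N_c\ge3$. For the fermionic and gluonic pole functions $F$ and $G$ defined below, and for a generic regular input, we prove

$$F(x)\sim G(x),\qquad x\bar g_2(x)\sim-\frac{\pi^2}{N_c^2}\Big(x\frac{d}{dx}\Big)^2G(x),\qquad x\to0 .\tag{1}$$

To our knowledge this relation and the resulting sum rule (25) are new. Section 6 gives the precise statements.

## 2 Quark-gluon correlations and their evolution

The correlators $T$ and $\Delta T$ of [6] depend on the antiquark, gluon and quark fractions $\mathbf x=(x_1,x_2,x_3)$, with $\sum x_i=0$ and $|x_i|\le1$. The function $g_2$ involves the C-even combination

$$(T-\Delta T)(x_1,x_2,x_3)+(T+\Delta T)(x_3,x_2,x_1).$$

Let $S$ be a flavour nonsinglet component of it, for example the one entering $g_2^p-g_2^n$. It obeys $S(-\mathbf x)=S(\mathbf x)$.

With $a=-x_1$ and $b=x_3$, the Born relation [15] reads, for an even test function $\sigma$,

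$$\bar g_2(x)=\int_x^1\frac{dy}{y}\Delta(y),\qquad \int_0^1dy\,\sigma(y)\Delta(y)=\int da\,db\,S\,\frac{\partial}{\partial b}\frac{\sigma(a)-\sigma(b)}{a-b}.\tag{2}$$

Constant factors are absorbed in $S$, so that $\int da\,db\,S=d_2=3\int_0^1x^2\bar g_2\,dx$. The pole functions are

$$G(\xi)=S(-\xi,0,\xi),\qquad F(\xi)=S(-\xi,\xi,0).$$

Thus $G$ is proportional to the sum of the quark and antiquark Qiu–Sterman functions.

For massless quarks $\partial_tS=-HS$, where $t=\beta_0^{-1}\ln[\alpha_s(\mu_0)/\alpha_s(\mu)]$ and $\beta_0=(11N_c-2n_f)/3$. The kernel is given by Eqs. (37), (38) of [6]:

$$H=N_c\big(L_{12}+L_{21}+L_{23}+L_{32}-2K^+_{12}\big)-\frac1{N_c}\big(L_{13}+L_{31}-K^+_{13}-J+2K^-_{12}\big)-3C_F .\tag{3}$$

We write its light-ray operators in momentum space as follows. Let $E_{ij}(\tau)$ replace the argument $x_i$ by $e^\tau x_i$, with $x_j$ compensating and the third fraction fixed. Then

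$$L_{ij}=\int_0^\infty\frac{d\tau}{e^\tau-1}\big[1-e^{-\delta_{i2}\tau}E_{ij}(\tau)\big],\qquad JS=\int_0^\infty d\tau\,e^{-\tau}S(x_1,e^\tau x_3,-x_1-e^\tau x_3).$$

In suitable coordinates $(v,w)$ the three operators $K$ have the common form

$$KS(v,w)=\int_0^1d\beta\,m(\beta)\int_0^1\frac{d\lambda}{\lambda}\,S\Big(\frac{p}{\lambda k(\beta)},w\Big),\qquad p=v+\beta w .\tag{4}$$

| Operator | $(v,w)$ | $m(\beta)$ | $k(\beta)$ | Coefficient $c_K$ in $H$ |
|---|---|---|---|---|
| $K^+_{12}$ | $(x_1,x_3)$ | $1-\beta$ | $1-\beta$ | $-2N_c$ |
| $K^-_{12}$ | $(x_1,x_3)$ | $1-\beta$ | $-\beta$ | $-2/N_c$ |
| $K^+_{13}$ | $(x_1,x_2)$ | $1$ | $1-\beta$ | $1/N_c$ |

As a check, integrating (3) over $\mathbf x$ gives the known anomalous dimension $17N_c/6+1/(6N_c)$ of $d_2$.

Put $r^2=\frac12\sum x_i^2$; gradients and angles refer to this metric. We call the input $S_0$ at $t=0$ *regular* if, with $s_0=S_0(0)$, each of the functions $S_0-s_0$ and $(\mathbf x\cdot\nabla)^nS_0$, $n=1,\dots,4$, is locally Lipschitz for $\mathbf x\ne0$ and obeys $|f|+r|\nabla f|\le Cr^\delta$ for some $\delta>0$. This includes all smooth inputs and allows kinks on the lines $x_i=0$.

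## 3 Pole of the evolution kernel

The Mellin transform

$$S_\omega(\mathbf x)=\int_0^\infty d\lambda\,\lambda^{\omega-1}S(\lambda\mathbf x)$$

is even and homogeneous of degree $-\omega$, and it evolves with the same $H$. On such functions we use the Hilbert norm

$$\|f\|^2=\oint_{r=1}\big(|f|^2+|\nabla f|^2\big)\,d\theta .$$

It controls the supremum and the Hölder-$\frac12$ norm on the circle. The Hölder-$\frac14$ norm is denoted $\|f\|_{1/4}$. Throughout, $0<\operatorname{Re}\omega\le2$, and constants $C$ are independent of $\omega$.

Set $\chi=r^{-\omega}$. For a regular input, splitting off $s_0$ and integrating by parts four times give, respectively,

$$S_\omega(0)=\frac{s_0}{\omega}\chi+O(1)\quad(|\omega|\le1),\qquad \|S_\omega(0)\|\le C|\omega|^{-4}\quad(|\omega|\ge1).\tag{5}$$

Let $U$ be a linear map with $r(U\mathbf x)\ge c\,r(\mathbf x)$ for a fixed $c>0$. It induces a map of the circle with derivative $\det U/r(U\mathbf x)^2$. Hence

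$$\sup_{r=1}|f\circ U|\le C\|f\|,\qquad \|(\nabla f)\circ U\|_{L^2}\le C|\det U|^{-1/2}\|f\| .\tag{6}$$

It follows that $\|E_{ij}(\tau)\|\le Ce^{\tau/2}$ for $\tau\ge0$. So $J$ is bounded, and the $L$ terms of (3) differ by a bounded operator from

$$H_s=\int_0^1\frac{d\tau}{\tau}\Big[N_c\!\!\sum_{ij=12,21,23,32}\!\!(1-E_{ij})-\frac1{N_c}\sum_{ij=13,31}(1-E_{ij})\Big].$$

For $\tau\le1$ and $|\omega|\le1$, the function $(1-E_{ij})f$ has supremum at most $C\tau^{1/2}\|f\|$ and Hölder-$\frac12$ norm at most $C\|f\|$. Its Hölder-$\frac14$ norm is therefore at most $C\tau^{1/4}\|f\|$, and

$$\|H_sf\|_{1/4}\le C\|f\|\qquad(|\omega|\le1).\tag{7}$$

The singularity at $\omega=0$ comes from the operators $K$. Let us show that, with $\bar m=\int_0^1m\,d\beta$,

$$Kf=\frac{\bar m}{\omega}\,f(v{=}1,w{=}0)\,\chi+K^{\rm reg}f,\qquad\|K^{\rm reg}f\|\le C\|f\| .\tag{8}$$

Call the $\lambda$ integral in (4) $h(p,w)$. As a distribution in $p$,

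$$\partial_ph=-{\rm PV}\,\frac{f(p/k,w)}{p}+{\rm sgn}(k)\,D(w)\,\delta(p),\qquad D(w)=\int_0^\infty\frac{dy}{y}\big[f(y,w)-f(-y,w)\big].$$

Moreover,

$$\partial_vKf=\int m\,\partial_ph\,d\beta,\qquad \partial_wKf=\int\beta m\,\partial_ph\,d\beta+K\partial_wf .$$

By (6) the last term has $L^2$ norm at most $C\|f\|\int_0^1\lambda^{-1/2}d\lambda$. On the arcs $|w|\le|v|/2$, the variable $p$ stays away from zero, and both $\beta$ integrals are bounded by $C\|f\|$.

On the remaining arcs $w$ stays away from zero, and $f(y,w)$ is bounded and Hölder-$\frac12$ in $y$. Evenness also gives

$$|f(y,w)-f(-y,w)|=|f(y,w)-f(y,-w)|\le C\|f\|\,|y|^{-1/2}\quad\text{at large }y.\tag{9}$$

Thus $|D|\le C\|f\|$. For the principal value, let $d$ be the distance from $\beta_*=-v/w$ to $\{0,1\}$. The region $|\beta-\beta_*|>d/2$ contributes at most $C\|f\|(1+|\ln d|)$. In the complementary region $|k|\ge d/2$, so $|f(p/k,w)-f(0,w)|\le C\|f\||p/d|^{1/2}$, and the contribution is at most $C\|f\|$.

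The logarithm is square integrable, so $\|\nabla Kf\|_{L^2}\le C\|f\|$. Finally, $\nabla\chi/\omega$ is bounded, and

$$Kf(1,0)=f(1,0)\,\frac1\omega\int_0^1m|k|^\omega d\beta=f(1,0)\Big(\frac{\bar m}{\omega}+O(1)\Big).$$

So $K^{\rm reg}f$ has a bounded gradient in $L^2$ and a bounded value at one point, which proves (8).

The point $(v,w)=(1,0)$ is the fermionic pole for $K^\pm_{12}$ and the gluonic pole for $K^+_{13}$. Denoting the values of $f$ there by $f_F$ and $f_G$, we obtain

$$H=W-\frac1\omega\,\chi\,\ell,\qquad \ell(f)=\Big(N_c+\frac1{N_c}\Big)f_F-\frac1{N_c}f_G ,\tag{10}$$

where $W-H_s$ is bounded uniformly in $\omega$. The residue has rank one, with eigenvalue $\ell(\chi)=N_c$. The diagonal term alone would give $-1/N_c$, the value used in the different approximation of [14].

We also need $W\chi$ as $\omega\to0$. On the circle $L_{21}\chi$, $L_{23}\chi$ and $J\chi$ tend to 1, and the other $L_{ij}\chi$ tend to 0. From $h=|p/k|^{-\omega}/\omega+O(\omega)$ one finds

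$$K^{\rm reg}\chi\to\int_0^1d\beta\,m\,(\ln|k|-\ln|p|).\tag{11}$$

These pointwise limits hold also in $\|\cdot\|_{1/4}$, because the families are bounded in $\|\cdot\|$.

For $K^+_{12},K^-_{12},K^+_{13}$, the limit (11) equals $-\frac14,-\frac34,0$ at the fermionic pole and $0,-\frac12,-1$ at the gluonic pole. Therefore

$$(W\chi)_F\to N_c+\frac4{N_c},\qquad (W\chi)_G\to\frac{N_c}2+\frac5{2N_c},$$

$$\frac{\ell(W\chi)}{N_c}\to\rho=N_c+\frac{9}{2N_c}+\frac{3}{2N_c^3}.\tag{12}$$

Both $\ell$ and the value of $(W\chi)_G$ agree with the gluonic pole equation (43) of [6].

## 4 Solution of the evolution equation

The negative colour factor in $H_s$ multiplies an unbounded operator, so the existence of the evolution needs an argument. Let $d_{ij}=\|f-E_{ij}(\tau)f\|$. Since $\|E_{ij}(\tau)f\|=(1+O(\tau))\|f\|$ for $|\tau|\le1$,

$$\operatorname{Re}\langle f,(1-E_{ij})f\rangle=\tfrac12d_{ij}^2+O(\tau)\|f\|^2 .$$

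The products $E_{13}E_{23}$, $E_{12}E_{32}$ and $E_{21}E_{31}$ all equal the dilation by $e^\tau$. Up to factors $1+O(\tau)$ this gives

$$d_{13}\le d_{12}+d_{32}+d_{23},\qquad d_{31}\le d_{12}+d_{32}+d_{21},$$

and so

$$d_{13}^2+d_{31}^2\le6\,(d_{12}^2+d_{21}^2+d_{23}^2+d_{32}^2)+O(\tau)\|f\|^2 .$$

As $N_c^2>6$, the operator $H_s^\epsilon$, cut off at $\tau>\epsilon$, obeys $\operatorname{Re}\langle f,H_s^\epsilon f\rangle\ge-C\|f\|^2$ uniformly in $\epsilon$. Hence $\|e^{-tH_s^\epsilon}\|\le e^{Ct}$, and the same proof works in $L^2$.

We also have $\|(1-E_{ij})f\|_{L^2}\le C\tau\|f\|$. Duhamel's formula then shows that $e^{-tH_s^\epsilon}f$ converges in $L^2$ as $\epsilon\to0$, while staying bounded in $\|\cdot\|$. The limit is a weakly continuous semigroup, hence a strongly continuous one [16].

We shall use the bounded perturbation theorem [16]: adding a bounded $B$ to a generator changes a bound $Me^{ut}$ into $Me^{(u+M\|B\|)t}$. It provides $e^{-tW}$ and $e^{-tH}$, with $\|e^{-tW}\|\le e^{Ct}$.

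The construction is analytic in $\omega$. It preserves the support $|x_i|\le1$, since every term of (3) samples only points with equal or larger $\max|x_i|$. The inverse Mellin transform is the physical solution, because its polynomial moments obey the usual closed equations, which determine it.

For $|\omega|\le1$ introduce the projector $P=\chi\ell/N_c$. The operator $WP$ is bounded because $\chi$ is smooth, and $PW$ is bounded by (7). So $W'=(1-P)W(1-P)$ differs from $W$ by a bounded operator. The generator $(N_c/\omega)P-W'$ is block diagonal and differs from $-H$ by a uniformly bounded operator. For $|\omega|\ge1$ the pole term in (10) is itself uniformly bounded. In both cases

$$\|e^{-tH}\|\le C\exp\big[Ct+N_ct\operatorname{Re}(1/\omega)\big].\tag{13}$$

Now let $\omega\to0$ in the sector $|\arg\omega|\le\pi/4$, at fixed $t$. Write $f=y\chi+\psi$ with $\ell(\psi)=0$. The evolution becomes

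$$\dot y=(N_c/\omega-\kappa)\,y+\eta(\psi),\qquad\dot\psi=y\,\zeta-W'\psi ,$$

where $\kappa=\ell(W\chi)/N_c$, $\eta=-\ell W/N_c$ and $\zeta=-(1-P)W\chi$ are bounded.

For $\gamma$ within unit distance of $N_c/\omega-\kappa$, the resolvent $R=(\gamma+W')^{-1}$ is $O(\omega)$. The equation $\gamma=N_c/\omega-\kappa+\eta(R\zeta)$ is therefore solved by contraction. By (12), this gives an eigenvalue and eigenvector of $-H$,

$$\gamma=\frac{N_c}{\omega}-\rho+o(1),\qquad f_*=\chi+R\zeta=\chi+O(\omega).\tag{14}$$

Direct differentiation shows that $y+\eta(R\psi)$ evolves as $e^{\gamma t}$. On $f_*$ this functional equals $1+O(\omega^2)$. On its kernel one has $\dot\psi=-W'\psi-\zeta\,\eta(R\psi)$, whose solutions stay bounded uniformly in $\omega$. Consequently

$$e^{-tH}f=\mathcal A\,e^{\gamma t}f_*+O(\|f\|),\qquad\mathcal A=\frac{\ell(f)}{N_c}+O(\omega)\|f\| .\tag{15}$$

## 5 Sum rules for partonic correlations

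Taking $\sigma(y)=|y|^\omega$ in (2) and integrating over the scale of $(a,b)$, we get

$$(1+\omega)\int_0^1dx\,x^\omega\bar g_2=\Phi(S_\omega),\qquad \Phi(f)=2\omega\int_{-\infty}^\infty da\,f(a,b{=}1)\,\phi_\omega(a),\tag{16}$$

$$\phi_\omega(a)=\frac{(|a|^\omega-1)/\omega-(a-1)}{(a-1)^2}.$$

Test functions supported away from zero are superpositions of these powers, so (16) describes the measurable function at $x>0$.

The only slowly decreasing term of $\phi_\omega$ is $-1/a$. With symmetric limits at infinity, which are understood below, it is controlled by (9) or by its Hölder-$\frac14$ analogue. Thus

$$|\Phi(f)|\le C|\omega|(1+|\omega|)\|f\|,\qquad |\Phi(f)|\le C|\omega|\,\|f\|_{1/4}\quad(|\omega|\le1).\tag{17}$$

The factor $\omega$ is the origin of the BC rule, and the pole in (10) can cancel it.

Expand $\phi_\omega=\phi_0+\omega\phi_1+\dots$, with

$$\phi_0=-\frac{d}{da}\frac{\ln|a|}{a-1}-\frac1a,\qquad\phi_1=\frac{\ln^2|a|}{2(a-1)^2}.$$

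Then $\int\phi_0\,da=0$ and $\int\phi_1\,da=\pi^2/2$, so that

$$\frac{\Phi(\chi)}{\omega^2}\to\pi^2-2\int da\,\phi_0\ln r .\tag{18}$$

Off the circle, the limit (11) equals ${\rm const}-\int m\ln|p|\,d\beta+\bar m\ln r$. In $\Phi(K\chi)$ the terms with $\ln r$ cancel against (18), and constants drop out. The $L$, $J$ and $C_F$ terms give only constants. Hence

$$\lim_{\omega\to0}\frac{\Phi(H\chi)}{\omega}=\sum_Kc_K\int_0^1d\beta\,m(\beta)\Lambda(\beta),\qquad\Lambda=\pi^2-2\int da\,\phi_0\ln|p| .$$

At $b=1$ one has $\ln|p|=\ln|a-c|+{\rm const}$ for a point $c$ depending on $\beta$. Integrate by parts and use ${\rm PV}\!\int da\,\ln|a|/(a-c)=\frac{\pi^2}{2}{\rm sgn}\,c$. This gives

$$\int da\,\phi_0\ln|a-c|=\frac{\pi^2}{2}\Big[\frac{1-{\rm sgn}\,c}{1-c}+{\rm sgn}\,c\Big].$$

For $K^\pm_{12}$ we have $c=\beta>0$, and $\Lambda=0$. For $K^+_{13}$ we have $c=-\beta/(1-\beta)$, and $\Lambda=2\pi^2\beta$. Only the nonplanar quark-antiquark interaction survives:

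$$\Phi(H\chi)=\frac{\pi^2}{N_c}\,\omega+o(\omega).\tag{19}$$

The absence of a term of order $N_c$ agrees with the closed evolution of [8].

Since $\ell(R\zeta)=0$, we have $HR\zeta=WR\zeta$, and (7) and (17) give $\Phi(HR\zeta)=O(\omega^2)$. Applying $\Phi$ to $Hf_*=-\gamma f_*$ then yields

$$\Phi(f_*)=-\frac{\pi^2}{N_c^2}\,\omega^2\,\big(1+o(1)\big).\tag{20}$$

Equation (19) also shows where the BC rule first fails in perturbation theory. For $s_0=0$ define

$$\ell_0=\lim_{\omega\to0}\ell\big(S_\omega(0)\big)=\int_0^1\frac{d\xi}{\xi}\Big[\Big(N_c+\frac1{N_c}\Big)F(\xi)-\frac1{N_c}G(\xi)\Big]_{t=0}.\tag{21}$$

Take a smooth input and expand (16) in $t$ before letting $\omega\to0^+$. By (7), (10), (17) and (18), $\Phi(Hf)=O(\omega)\|f\|$, so only the pole parts of the arguments contribute. These are $s_0\chi/\omega$ in $S_\omega(0)$ and, when $s_0=0$, $-\ell_0\chi/\omega$ in $HS_\omega(0)$. The first nonzero terms are

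$$\lim_{\omega\to0^+}\int_0^1dx\,x^\omega\bar g_2=-\frac{\pi^2}{N_c}\times\begin{cases}s_0\,t+\dots,& s_0\ne0,\\[2pt] \ell_0\,t^2/2+\dots,& s_0=0.\end{cases}\tag{22}$$

By Abel's theorem, each limit equals the BC integral of that order whenever the integral converges. A nonzero limit therefore excludes the sum rule. These are leading logarithms of $Q^2$, so higher-order kernels cannot cancel them at all scales.

The interchange of integrations assumed in [10] thus fails as soon as $S(0)\neq0$, and evolution generates $S(0)=\ell_0t+\dots$ from the pole functions.

## 6 Small-$x$ behaviour of the poles and of the twist-3 part of $g_2$

Fix $t>0$ and a regular input. Put

$$Y=\ln\frac1x,\qquad z=2\sqrt{N_ctY},\qquad\omega_*=\sqrt{N_ct/Y}.$$

Let $(A,\nu)=(s_0,0)$ if $s_0\ne0$, and $(A,\nu)=(\ell_0/N_c,1)$ if $s_0=0$ and $\ell_0\ne0$. By (5) and (15), $\mathcal A=A\,\omega^{\nu-1}(1+o(1))$.

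We invert the Mellin transforms along $\omega=\omega_*+iu$, using the saddle point familiar from twist 2 [17].

For $|u|\ge\omega_*$ one has $\operatorname{Re}(1/\omega)\le1/(2\omega_*)$. By (5), (13) and (17), this part of the contour contributes at most $e^{3z/4}$ times a power of $Y$. This holds for $S$, for its second logarithmic derivative, and for $x\bar g_2$.

For $|u|\le\omega_*$ we use (15), whose remainder contributes $O(e^{z/2})$. In the main term,

$$\big|e^{\omega Y+N_ct/\omega}\big|\le e^z\exp\big(-zu^2/4\omega_*^2\big).$$

The substitution $u=\omega_*s/\sqrt z$ and dominated convergence reduce the integral to $\int ds\,e^{-s^2/2}$. With (14) and (20) we obtain the following results.

**i)** As $r=x\to0$, the correlation becomes independent of direction. In particular,

$$F(x)\sim G(x)\sim A\,\omega_*^{\nu}\,\frac{e^{z-\rho t}}{\sqrt{2\pi z}},\tag{23}$$

with $\rho=41/9$ for $N_c=3$. The second fermionic pole function, at $x_1=0$, has the same asymptotics.

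**ii)** The twist-3 part of $g_2$ obeys

$$x\bar g_2(x)\sim-\frac{\pi^2}{N_c^2}\,\omega_*^2\,G(x)\sim-\frac{\pi^2}{N_c^2}\Big(x\frac d{dx}\Big)^2G(x).\tag{24}$$

This proves (1). The last form contains neither the input nor the starting scale. Its coefficient is formally suppressed by $1/N_c^2$, but has magnitude $\pi^2/9$ in QCD.

**iii)** By (23) and (24), $\bar g_2$ has a fixed sign at small $x$ and grows faster than $1/x$, so the BC integral diverges. Hence, if that integral converges at a single $t>0$, the input must satisfy $s_0=0$ and

$$\int_0^1\frac{d\xi}{\xi}F(\xi)=\frac1{N_c^2+1}\int_0^1\frac{d\xi}{\xi}G(\xi).\tag{25}$$

These conditions are only necessary. Convergence makes (16) bounded as $\omega\to0^+$. Then (15) and (20) require $|\mathcal A|\le C\omega^{-2}e^{-N_ct/\omega}$, so $\mathcal A$ must vanish faster than any power of $\omega$.

The moments are analytic throughout $0<\operatorname{Re}\omega\le2$. The pole at $\omega=1$ in the even-signature splitting function of [9], Eq. (35), is therefore not a singularity of the full solution. Those authors suspected it to be an artifact of the $1/N_c$ expansion.

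## 7 Conclusions

At small $x$, the model relation of [3] between $\bar g_2$ and the poles is replaced by (24), derived from the complete one-loop kernel at the physical number of colours.

Two ingredients of [3], the BC rule and the dominance of fermionic poles, turn out to conflict in the C-even nonsinglet channel. For generic regular inputs the two pole functions become equal and the BC integral diverges. Preserving the BC rule requires the fermionic inverse moment to be ten times smaller than the gluonic one. The violation needs no infinite fermionic pole, since $F(\xi)$ stays finite for every $\xi>0$.

The derivation uses massless quarks, the Born coefficient function and a regular input. It does not cover the singlet and C-odd channels or inputs with power growth at the origin. Equations (23) and (24) hold for $x\to0$ at fixed $t$ and do not resum the $\alpha_s\ln^2x$ terms of [13,14]. We make no claim about their accuracy at presently measured $x$.

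Whether the nucleon satisfies (25) is a nonperturbative question. It can be examined with correlations extracted as in [7].

## References

1. A.V. Efremov and O.V. Teryaev, Phys. Lett. B150 (1985) 383.
2. J. Qiu and G. Sterman, Phys. Rev. Lett. 67 (1991) 2264.
3. O.V. Teryaev, *Twist-3 in Proton Nucleon Single Spin Asymmetries*, arXiv (February 2001).
4. H. Burkhardt and W.N. Cottingham, Ann. Phys. 56 (1970) 453.
5. A.P. Bukhvostov, E.A. Kuraev and L.N. Lipatov, Sov. Phys. JETP 60 (1984) 22.
6. V.M. Braun, A.N. Manashov and B. Pirnay, Phys. Rev. D80 (2009) 114002, arXiv:0909.3410.
7. A. Vladimirov, G. Portela and S. Rodini, arXiv:2511.04294; G. Portela and A. Vladimirov, arXiv:2607.01866.
8. A. Ali, V.M. Braun and G. Hiller, Phys. Lett. B266 (1991) 117.
9. V.M. Braun, G.P. Korchemsky and A.N. Manashov, hep-ph/0001130.
10. X. Ji, W. Lu, J. Osborne and X. Song, hep-ph/0006121.
11. R.L. Heimann, Nucl. Phys. B64 (1973) 429.
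12. I.P. Ivanov, N.N. Nikolaev, A.V. Pronyaev and W. Schäfer, hep-ph/9903228.
13. J. Bartels and M.G. Ryskin, Phys. Rev. D63 (2001) 094002.
14. J. Zhou, arXiv:2611.16298.
15. V.M. Braun, G.P. Korchemsky and A.N. Manashov, hep-ph/0102313, Eqs. (2.22), (2.30), (2.36).
16. K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000), Secs. I.5 and III.1.
17. A. De Rújula et al., Phys. Rev. D10 (1974) 1649.
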